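\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Co}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathfrak M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Arg}{\operatorname{Arg}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}

\begin{document}

\title[Runge Type Approximation of $H^\infty$ Maps]{Runge Type Approximation of $H^\infty$ Maps into Arbitrary Oka Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous map from a holomorphically convex subset of the maximal ideal space of $H^\infty(\Di\times\N)$ into a connected CW complex extends to the whole space. For maps into the circle this amounts to Brudnyi's theorem that the algebra has dense stable rank one. We deduce that his Runge-type theorem holds for all connected Oka manifolds, without assumptions on homotopy groups or embeddability. The resulting a priori estimates on polyhedra in $\Di$ do not depend on the number of defining functions. For approximation by invertible functions we find the exact exponent of their growth.
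\end{abstract}

\maketitle

\section{Formulation of Main Results}

\noindent{\bf 1.1.} Let $H^\infty$ and $\A:=H^\infty(\Di\times\N)$ be the algebras of bounded holomorphic functions on the unit disk $\Di$ and on countably many disjoint copies of it. An element of $\A$ is a bounded sequence in $H^\infty$, so existence theorems for $\A$ yield uniform estimates for $H^\infty$. In this paper we remove the topological hypothesis from the nonlinear Runge theorem for $\A$ proved by Brudnyi \cite{B2}, and we sharpen the accompanying estimates.

We write $\M(A)$ for the maximal ideal space of a commutative complex unital Banach algebra $A$, set $\M:=\M(\A)$, and identify elements of $\A$ with their Gelfand transforms. By the corona theorem with bounds, $\Di\times\N$ is open and dense in $\M$. A compact set $K\subset\M$ is {\em holomorphically convex} if every $x\notin K$ satisfies $|a(x)|>\max_K|a|$ for some $a\in\A$. Such a set is the maximal ideal space of the uniform closure of $\A|_K$.

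Treil \cite{T} proved that $H^\infty$ has stable rank one. Su\'arez \cite{S1} showed that its {\em dense stable rank} is one: for each morphism with dense image into a commutative unital Banach algebra, the induced map of groups of invertible elements has dense image. Brudnyi obtained the uniform version.

\begin{ThA}[{\cite[Thm.\,1.1]{B2}}]
The dense stable rank of $\A$ is one. In particular, if $K\subset\M$ is holomorphically convex and $b\in\A$ has no zeros on $K$, then $b$ is a uniform limit on $K$ of invertible elements of $\A$.
\end{ThA}

By the Arens--Royden theorem, this means that continuous maps of $K$ into the circle extend to $\M$. Our first result allows any connected target.

\begin{Th}\label{ext}
Let $K\subset\M$ be holomorphically convex, and let $Y$ be a connected smooth manifold or a connected CW complex. Then every continuous map $K\to Y$ extends to a continuous map $\M\to Y$.
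\end{Th}

Theorem A is an ingredient of the proof. The passage to arbitrary $Y$ rests on a planar construction with values in the group $\pi_1(Y)$, which need not be abelian.

\medskip
\noindent{\bf 1.2.} A complex manifold $Y$ is {\em Oka} if holomorphic maps into $Y$ defined near compact convex subsets of the spaces $\Co^k$ are uniform limits, on these subsets, of entire maps; see \cite{F}. For a complex submanifold $\mathcal M\subset\Co^n$, not necessarily closed, $A_{\mathcal M}\subset A^n$ denotes the set of elements produced by the holomorphic functional calculus from $\mathcal M$-valued maps, see \cite[Sec.\,1.2]{B2}. If $A$ is semisimple, it consists of all $n$-tuples whose Gelfand transform takes values in $\mathcal M$.

\begin{Th}\label{ban}
Let $\mathcal M\subset\Co^n$ be a connected complex submanifold which is Oka, and let $r:\A\to A$ be a morphism of complex unital Banach algebras with dense image. Then $r^n(\A_{\mathcal M})$ is dense in $A_{\mathcal M}$. If $r$ is onto, then $r^n(\A_{\mathcal M})=A_{\mathcal M}$.
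\end{Th}

In \cite[Thm.\,1.6]{B2} this is proved under the assumption that some finite unbranched covering of $\mathcal M$ is $1$-simple and $2$-simple, that is, has abelian fundamental group acting trivially on $\pi_2$.

\begin{R}
That assumption fails already for $\mathcal M=\{(x,y)\in\Co^2: xy\ne1\}$, which has the homotopy type of $S^1\vee S^2$. This domain is Oka because the complete fields $(1-xy)\partial_x$ and $(1-xy)\partial_y$ span its tangent bundle. More generally, Guo, Kusakabe and Wang \cite{GKW} have shown that every finite CW complex has the homotopy type of an Oka open subset of some $\Co^n$.
\end{R}

The embedding in $\Co^n$ can be dispensed with as well. For an open set $U\subset\M$, let $\mathcal O(U,Y)$ be the set of continuous maps $U\to Y$ that are holomorphic on $U\cap(\Di\times\N)$. We denote Euclidean norms by $|\cdot|$.

\begin{Th}\label{oka}
Let $Y$ be a connected Oka manifold with a Riemannian distance $d$. Let $K\subset\M$ be holomorphically convex, let $\varphi\in\A^l$, and put $Z:=\{x\in\M:\varphi(x)=0\}$. Suppose $g\in\mathcal O(U,Y)$ for an open set $U\supset K\cup Z$. Then for each $\varepsilon>0$ there is $h\in\mathcal O(\M,Y)$ such that
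\[
d(h,g)\le\varepsilon|\varphi|\quad\text{on}\quad K\cup Z.
\]
\end{Th}

The case $\varphi=1$ is Runge approximation. If $U$ contains the hull of an ideal $J\subset\A$, then by compactness $Z\subset U$ for some tuple $\varphi$ of elements of $J$, and we get $h=g$ on the hull in addition. The theorem also applies to $H^\infty$, since $\M(H^\infty)$ is a clopen holomorphically convex subset of $\M$. For $H^\infty$ and complex Banach homogeneous spaces, \cite[Sec.\,3.2]{B1} gives approximation in the simply connected case and interpolation in the $1$- and $2$-simple case.

\medskip
\noindent{\bf 1.3.} We turn to estimates in the disk. By a {\em $c$-family}, $c>1$, we mean a nonempty set $F\subset H^\infty$, of any cardinality, of functions of norm at most $c$. We put
\[
v_F(z):=\sup_{f\in F}|f(z)|,\qquad \Pi_t[F]:=\{z\in\Di: v_F(z)<t\}.
\]
In \cite[Thms.\,1.2,\,1.9]{B2} the family is finite, and the constants depend on its cardinality. This dependence can be removed.

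\begin{Th}\label{unif}
Let $\mathcal M\subset\Co^n$ be a connected complex submanifold which is Oka. Given a compact set $Q\subset\mathcal M$ and numbers $0<\delta<1<c$, $\varepsilon>0$, there is a compact set $Q'\subset\mathcal M$ with the following property. For every $c$-family $F$ and every holomorphic map $g:\Pi_1[F]\to Q$ there is a holomorphic map $h:\Di\to Q'$ such that
\[
|h-g|\le\varepsilon\, v_F\quad\text{on}\quad\Pi_\delta[F].
\]
\end{Th}

For $\mathcal M=\Co\setminus\{0\}$ we can determine how fast $Q'$ grows. Fix $0<\delta<1<c$. Let $\Lambda(L,\varepsilon)$ be the infimum of the numbers $\Lambda$ with the following property: for every $c$-family $F$ and every holomorphic $g$ on $\Pi_1[F]$ with $\bigl|\log|g|\bigr|\le L$, there is a holomorphic $h$ on $\Di$ such that
\[
\bigl|\log|h|\bigr|\le\Lambda\quad\text{on }\Di,\qquad |h/g-1|\le\varepsilon\quad\text{on }\Pi_\delta[F].
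\]

\begin{Th}\label{sharp}
Let $\kappa:=\log c/\log(1/\delta)$. For all $L\ge1$, $0<\varepsilon\le\delta/4$ and $\tau>0$,
\[
\frac L{4c}\Bigl(\frac L{4\varepsilon}\Bigr)^{\kappa}\le\Lambda(L,\varepsilon)\le C(c,\delta,\tau)\,L\Bigl(\frac L\varepsilon\Bigr)^{\kappa+\tau}.
\]
\end{Th}

Thus $\kappa$ is the exact exponent. We do not know whether $\tau=0$ is admissible, and our proof gives no explicit value of $C(c,\delta,\tau)$.

\begin{R}
Theorem \ref{unif} includes interpolation at the common zeros of $F$. A bound that is uniform over all finite subsets of $\Pi_\delta[F]$ is impossible. Take $F=\{4z\}$, $\delta=1/2$ and $g=z-1/2$. Uniformly bounded zero-free functions $h_N$ equal to $g$ at $1/9,1/10,\dots,1/N$ would converge to $g$ locally uniformly in $\Di$, contrary to Hurwitz's theorem. Hence the constant in \cite[Thm.\,1.10]{B2}, as stated in the June 2020 version, must be allowed to depend on the ideal. We do not use that theorem.
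\end{R}

\section{Auxiliary Results}

\noindent{\bf 2.1.} Let $\varrho$ be the distance of the metric $|dz|/(1-|z|^2)$; distinct disks of $\Di\times\N$ are infinitely far apart. The terms Lipschitz, uniformly continuous and separated refer to $\varrho$. The closed $r$-neighbourhood of a set $T$ is denoted by $T^{(r)}$. A function $f\in H^\infty$ is $\|f\|$-Lipschitz.

We use coordinates $z=e^{i(x+iy)}$. For a closed dyadic arc $I\subset\RR/2\pi\mathbb Z$ put
\[
Q_I:=I\times(0,|I|],\qquad W_I:=I\times[|I|/2,|I|],
\]
and let $z_I$ be the midpoint of the {\em top} $I\times\{|I|\}$. We call $T\subset\Di$ {\em $C$-sparse} if
\[
\sum_{I\subset J,\ W_I\cap T\ne\emptyset}|I|\le C|J|\quad\text{for all dyadic arcs }J.
\]
A subset of $\Di\times\N$ is {\em sparse} if all its slices are $C$-sparse with the same $C$. We need the following standard facts.
\begin{itemize}
\item[(S1)] Finite unions and $r$-neighbourhoods of sparse sets are sparse, with control of the constants.
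\item[(S2)] An $r$-separated set is a union of $N(r)$ disjoint $1$-separated sets.
\item[(S3)] Let $Z\subset\Di$ be $r$-separated and $C$-sparse. Then its Blaschke product satisfies $|B|\ge\eta\min\{1,\varrho(\cdot,Z)\}$. Also, there are $\beta_w\in H^\infty$, $w\in Z$, with $\beta_w(w)=1$, $\beta_w=0$ on $Z\setminus\{w\}$ and $\sum_w|\beta_w|\le M$. Here $\eta>0$ and $M$ depend only on $C$ and $r$.
\end{itemize}
In (S3) the measure $\sum(1-|w|)\delta_w$ is Carleson, so the claims follow from the theorems of Carleson and P.~Beurling \cite[Thms.\,VII.1.1,\,VII.2.1]{Ga}. We will repeatedly use the fact that all $1$-separated subsets of a given sparse set share the same $\eta$ and $M$.

\begin{Lm}\label{imm}
For a sparse set $T\subset\Di\times\N$ there are $B_1,\dots,B_N\in\A$ of norm at most $1$ such that $(1-|z|^2)\max_j|B_j'|$ is bounded away from zero on $T$.
\end{Lm}
\begin{proof}
Split a maximal $r$-separated subset of $T$ into $1$-separated sets $Z_1,\dots,Z_N$. Let $B_j$ be, on each disk, the Blaschke product of $Z_j$. By (S3), $(1-|z|^2)|B_j'|\ge\eta$ on $Z_j$, with $\eta$ independent of $r$. The left side is Lipschitz with an absolute constant, so it suffices to take $r$ small.
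\end{proof}

\noindent{\bf 2.2.} The next lemma is a form of the $\varepsilon$-approximability theorem of Varopoulos and Garnett \cite[Thm.\,VIII.6.1]{Ga}; for subharmonic functions see \cite{AGG}. We give the stopping time argument for the version we need.

\begin{Lm}\label{stop}
Let $v$ be an $L$-Lipschitz subharmonic function on $\Di$ with $|v|\le1$, and let $0<\varepsilon\le1$. There is a closed $C(L,\varepsilon)$-sparse set $T\subset\Di$ such that the oscillation of $v$ on each component of $\Di\setminus T$ is at most $5\varepsilon$.
\end{Lm}
\begin{proof}
Constants $C$ in this proof depend only on $L$ and $\varepsilon$. Average $v$ against a smooth probability kernel that depends only on $\varrho$ and is supported within distance $\varepsilon/(2L)$. This changes $v$ by at most $\varepsilon/2$. It preserves subharmonicity, since it commutes with the invariant Laplacian. So it suffices to obtain oscillation $4\varepsilon$ for smooth $v$ with $y^2|\nabla^2v|\le C$ for $y\le2\pi$.

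Let $d\nu:=y(|\nabla v|^2+\Delta v)\,dx\,dy$. We have $\Delta(v+2)^2\ge2(|\nabla v|^2+\Delta v)$, and the Green potential of the Riesz measure of $(v+2)^2$ is at most $8$. Evaluating it at $z_I$ gives $\nu(Q_I)\le C|I|$.

Put $\theta:=\varepsilon/200$. Call $I$ {\em good} if $y|\nabla v|\le\theta$ on $W_I$, and {\em bad} otherwise. The bound on $\nabla^2v$ gives $|I|\le C\nu(W_I)$ for bad $I$. Hence
\begin{equation}\label{bad}
\sum_{I\subset I_0,\ I\text{ bad}}|I|\le C|I_0|\quad\text{for all dyadic }I_0.
\end{equation}

The {\em successors} of a bad arc are its two halves. The successors of a good arc $I$ are the maximal dyadic $J\subset I$ that are bad or satisfy $|v(z_J)-v(z_I)|>\varepsilon$. Let $\mathcal S$ consist of the whole circle and all its iterated successors. For good $I\in\mathcal S$, let $R_I$ be the union of the boxes $W_J$ over all $J\subset I$ not contained in a successor of $I$. These regions have disjoint interiors.

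Fix a good $I\in\mathcal S$ and set $w:=v-v(z_I)$. On $R_I$ we have $|w|\le2\varepsilon$ and $y|\nabla w|\le\theta$. Also $|w|\le2\theta$ on the top of $I$, while $|w|\ge\varepsilon/2$ on the top of each good successor. For small $t>0$ the region $R:=R_I\cap\{y\ge t\}$ has perimeter at most $6|I|$. By Green's formula for $y$ and $w^2$, the integral of $w^2$ over the lower horizontal sides of $R$ equals
\[
\int_{\text{top of }I}w^2-\int_{\partial R}y\,\partial_n(w^2)+\iint_Ry\,\Delta(w^2)\le(4\theta^2+24\varepsilon\theta)|I|+4\nu(R_I).
\]
Letting $t\to0$, we see that the good successors of $I$ have total length at most $|I|/2+16\varepsilon^{-2}\nu(R_I)$.

Let $s$ be the total length of the arcs $I\in\mathcal S$ with $I\subset I_0$ and $|I|\ge t$. Each of them is maximal among these arcs, or bad, or a half of a bad one, or a good successor of a good one. With \eqref{bad} this gives
\[
s\le C|I_0|+s/2+16\varepsilon^{-2}\nu(Q_{I_0}).
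\]
Therefore $\sum_{I\in\mathcal S,\,I\subset I_0}|I|\le C|I_0|$.

Let $T$ be the union of the disk $|z|\le e^{-2\pi}$, the boxes $W_I$ with $I$ bad, and the curves $\Di\cap\partial Q_I$, $I\in\mathcal S$. Each component of $\Di\setminus T$ lies in some $R_I$, where $v$ oscillates by at most $4\varepsilon$. To check sparseness, note that the arcs $J$ for which $W_J$ meets $\partial Q_I$ have total length at most $C|I|$. Moreover, if $I\not\subset I_0$, then $\partial Q_I\cap Q_{I_0}\subset\partial Q_{I_0}$. The two packing estimates now show that $T$ is $C$-sparse.
\end{proof}

\noindent{\bf 2.3.} We now prove a linear Runge theorem for infinite families. The use of interpolating functions to solve the $\bar\partial$-equation goes back to Jones \cite{J}; see \cite{S2}, \cite{B3} for earlier Runge theorems of this kind.

\begin{Lm}\label{lin}
Let $F$ be a $c$-family, and write $v:=v_F$, $\Pi_t:=\Pi_t[F]$.
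\begin{itemize}
\item[(a)] For $0<\gamma<1$, $k\in\N$ and $g\in H^\infty(\Pi_1)$ there is $h\in H^\infty$ such that
\[
\|h\|\le C(c/\gamma)^k\|g\|,\qquad |h-g|\le C(v/\gamma)^k\|g\|\quad\text{on }\Pi_\gamma,
\]
where $C=C(c,\gamma)\ge1$.
\item[(b)] For $0<\delta<1$ there are a set $P$ with $\Pi_\delta\subset P\subset\Pi_1$ and functions $\psi_1,\dots,\psi_N\in H^\infty$ such that
\[
\max_j|\psi_j|\le v/(4\delta)\quad\text{on }\Pi_\delta,\qquad\max_j|\psi_j|\ge1/2\quad\text{on }\Di\cap\partial P.
\]
Both $N$ and the norms $\|\psi_j\|$ are bounded in terms of $c$ and $\delta$.
\end{itemize}
\end{Lm}
\begin{proof}
In (b) we take $\gamma:=(1+\delta)/2$. Put $\xi:=(1-\gamma)/10$ and $t:=\gamma+5\xi$. The function $v$ is $c$-Lipschitz and subharmonic. Lemma \ref{stop} gives a closed $C(c,\gamma)$-sparse set $T$ such that $v$ oscillates by at most $\xi$ on each component of $\Di\setminus T$. Let $P$ be the union of $\Pi_t$ and the components that meet it. Then $\Pi_t\subset P\subset\Pi_{t+\xi}$ and $\Di\cap\partial P\subset T$. With $s:=\xi/c$, set
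\[
\chi:=\max\{0,1-\varrho(\cdot,P)/s\},\qquad\Sigma:=P^{(s)}\setminus\operatorname{int}P\subset T^{(s)}.
\]
The function $\chi$ equals $1$ on $\Pi_t$, is supported in $\Pi_1$, and is locally constant off $\Sigma$. On $\Sigma$ we have $v\ge t$.

For $r\in(0,1)$ to be chosen, split a maximal $r$-separated set $Z\subset\Sigma$ into $1$-separated sets $Z_1,\dots,Z_N$, $N=N(r)$. Let $\beta_w$, $w\in Z_j$, be the functions given by (S3) for $Z_j$. Their bound $M=M(c,\gamma)$ does not depend on $r$. For $w\in Z$ choose $f_w\in F$ with $|f_w(w)|>t-\xi$.

(a) Choose $r=r(c,\gamma)$ so that $|\beta_w|\ge1/2$ and $|f_w|\ge\gamma$ on $\{w\}^{(r)}$. Partition $\Sigma$ into Borel sets $\Sigma_w\subset\{w\}^{(r)}$ and define
\[
b(z):=\sum_{w\in Z}\frac{\beta_w(z)f_w(z)^k}{\pi}\int_{\Sigma_w}\frac{g(\zeta)\,\bar\partial\chi(\zeta)}{\beta_w(\zeta)f_w(\zeta)^k}\,\frac{dA(\zeta)}{z-\zeta}.
\]
The set $\Sigma_w$ has Euclidean diameter at most $C(1-|w|)$, and $|\bar\partial\chi|\le C/(1-|w|)$ on it. Hence each integral is continuous and bounded by $C\gamma^{-k}\|g\|$. The series converges boundedly, and near any point all but finitely many terms are holomorphic. So $b$ is continuous, $\bar\partial b=g\bar\partial\chi$, and $|b|\le CNM(v/\gamma)^k\|g\|$. The function $h:=\chi g-b$ is as required.

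(b) Choose $k\ge1$ with $M(\delta/\gamma)^k\le1/4$, and set
\[
\psi_j:=\sum_{w\in Z_j}\beta_w\cdot\bigl(f_w/f_w(w)\bigr)^k.
\]
Then $|\psi_j|\le M(v/\gamma)^k$. This gives the first inequality, and a bound for $\|\psi_j\|$ independent of $r$. Since $\psi_j=1$ on $Z_j$, a small $r=r(c,\delta)$ makes $\max_j|\psi_j|\ge1/2$ on $\Sigma\supset\Di\cap\partial P$.
\end{proof}

\noindent{\bf 2.4.} For $a\in\A^k$ the sets $\{|a|\le t\}$ and $\{\max_i|a_i|\le t\}$ in $\M$ are holomorphically convex. Conversely, let $U$ be an open neighbourhood of a holomorphically convex set $K$. Using compactness and taking powers, we find $k$ and $a\in\A^k$ with
\begin{equation}\label{poly}
|a|<1/2\quad\text{on }K,\qquad\max_i|a_i|>1\quad\text{on }\M\setminus U.
\end{equation}

Apart from the factor $|\varphi|$, the next lemma is known, see \cite{S1}, \cite{S2}, \cite{B2}.

\begin{Lm}\label{runge}
Let $U\subset\M$ be open.
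\begin{itemize}
\item[(a)] Every bounded holomorphic function $G$ on $U\cap(\Di\times\N)$ extends continuously to $U$.
\item[(b)] Let $K\subset U$ be holomorphically convex and contain the zero set of $\varphi\in\A^l$. For $G\in\mathcal O(U,\Co)$ and $\varepsilon>0$ there is $G'\in\A$ with $|G'-G|\le\varepsilon|\varphi|$ on $K$.
\end{itemize}
\end{Lm}
\begin{proof}
In (b) we shrink $U$ so that $G$ is bounded. Suppose $F\subset\A$ is finite and $v:=\max_{f\in F}|f|\ge1$ off $U$. Lemma \ref{lin}\,(a), with $\gamma=3/4$ on every disk, gives $G_k\in\A$ such that
\[
|G_k-G|\le C(2/3)^kv\quad\text{on}\quad\{v<1/2\}\cap(\Di\times\N).
\]
By density, $G_k$ converges uniformly on the open set $\{v<1/2\}\subset\M$. Such sets cover $U$, which proves (a).

For (b), take $a$ from \eqref{poly} and $\eta>0$ with $\max_j|\varphi_j|\ge\eta$ off $U$. Let $F:=\{a_i^N\varphi_j/\eta\}_{i,j}$. For large $N$ we have $v\le2^{-N}|\varphi|/\eta<1/2$ on $K$, and we take $G':=G_k$ with $k$ large.
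\end{proof}

For a single disk the following is contained in Bishop's description \cite{Bi} of the continuous functions on $\M(H^\infty)$.

\begin{Lm}\label{bish}
{\rm (a)} Every $f\in C(\M,\RR^q)$ is uniformly continuous on $\Di\times\N$. For $\varepsilon>0$ there is a map $f_0:\Di\times\N\to\RR^q$ with finite range, locally constant off a closed sparse set, such that $|f_0-f|<\varepsilon$.

{\rm (b)} If $f:\Di\times\N\to\RR^q$ is bounded, uniformly continuous and locally constant off a closed sparse set $T$, then $f$ extends continuously to $\M$.
\end{Lm}
\begin{proof}
(a) By the Stone--Weierstrass theorem, $f$ is a uniform limit of polynomials in real and imaginary parts of elements of $\A$. This gives uniform continuity. Applying Lemma \ref{stop} to finitely many such parts, we obtain a closed sparse set on whose complementary components $f$ oscillates by less than $\varepsilon/2$. Now choose the values of $f_0$ from a finite $\varepsilon/2$-net of $f(\M)$.

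(b) It suffices to show that $f$ has a limit at each $x\in\M$. If $x$ is not in the closure of $T$, this follows from Lemma \ref{runge}\,(a). Otherwise, fix $\varepsilon>0$ and $r\in(0,1)$ such that $f$ changes by less than $\varepsilon$ over distances at most $r$. Let $\eta$ be the constant of (S3) for $1$-separated subsets of $T$, and let $0<s<\eta r$.

Split a maximal $s$-separated subset of $T$ into finitely many $1$-separated sets $Z_j$, on each of which $f$ oscillates by less than $\varepsilon$. Then $x$ lies in the closure of some $Z_j^{(s)}$. The corresponding Blaschke product $B_j\in\A$ satisfies $|B_j(x)|\le s$. Thus $\{|B_j|<\eta r\}$ is a neighbourhood of $x$. Its trace on $\Di\times\N$ lies in $Z_j^{(r)}$, where $f$ oscillates by at most $3\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{ext}}

We discretize the given map and cut it off along the boundary of a neighbourhood of $K$. This leaves elements of $\pi_1(Y)$ on a sparse set of boundary edges. We then carry these elements away along disjoint curves that never return to the neighbourhood. The curves play the role of the slits in \cite{T}.

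\medskip
\noindent{\bf 3.1.} A compact subset of a connected CW complex lies in a finite connected subcomplex. Such a subcomplex, like a connected smooth manifold, is a retract of a connected open subset of some $\RR^q$. So we may assume that $Y\subset\RR^q$ is open and connected.

Extend the given map to $f\in C(\M,\RR^q)$. Choose $\varepsilon>0$ so that the $4\varepsilon$-neighbourhood of $f(K)$ lies in $Y$, and put
\[
O:=\{x\in\M:\operatorname{dist}(f(x),f(K))<\varepsilon\}.
\]
It is enough to construct
\begin{equation}\label{goal}
f_*\in C(\M,Y)\quad\text{with}\quad|f_*-f|\le2\varepsilon\ \text{ on }K.
\end{equation}
Indeed, the segment from $f(x)$ to $f_*(x)$ then lies in $Y$ for all $x$ in a neighbourhood of $K$. If $\chi:\M\to[0,1]$ is continuous, equals $1$ on $K$ and is supported in that neighbourhood, then $\chi f+(1-\chi)f_*$ is the required extension.

Take $f_0$ from Lemma \ref{bish}\,(a), locally constant off a closed sparse set $T$. Fix $y_0\in Y$ and replace by $y_0$ every value of $f_0$ that lies outside $Y$. This does not alter $f_0$ on $O$. Now $f_0$ has finite range in $Y$ and is still locally constant off $T$.

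\medskip
\noindent{\bf 3.2.} We choose a neighbourhood of $K$ adapted to $T$. Take $a$ from \eqref{poly} with $U=O$, and take $B_1,\dots,B_N$ from Lemma \ref{imm} for $T^{(2)}$. Set
\[
u:=|a|^2+\frac1{2N}\sum_j|B_j|^2,\qquad K_1:=\{x\in\M:u(x)\le1\}.
\]
Then $u<1$ on $K$, the set $K_1$ is holomorphically convex, and $K_1\subset O$. Moreover, there is $\eta>0$ such that
\begin{equation}\label{lap}
\Delta u\ge4\eta(1-|z|^2)^{-2}\quad\text{on }T^{(2)}.
\end{equation}

\begin{Lm}\label{escape}
If $p\in T^{(1)}$ and $u(p)>1$, then $p$ can be joined within $\{u>1\}\cap\{\varrho(p,\cdot)<1\}$ to a point where $u>1+\eta/2$.
\end{Lm}
\begin{proof}
Let $\omega$ be the component of this open set containing $p$. Since $\tanh\varrho(p,\cdot)$ is the modulus of a M\"obius transformation of the disk, \eqref{lap} shows that $u-\eta\tanh^2\varrho(p,\cdot)$ is subharmonic in $\omega$. It exceeds $1$ at $p$, hence at some $p'\in\partial\omega$. As $u(p')>1$, we must have $\varrho(p,p')=1$. Therefore $u(p')>1+\eta\tanh^21>1+\eta/2$, and any point of $\omega$ close to $p'$ will do.
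\end{proof}

\noindent{\bf 3.3.} Lift a fine smooth triangulation of a compact hyperbolic surface to $\Di$, and use it on every disk of $\Di\times\N$. Up to isometries there are finitely many triangles, together with their barycentric coordinates. In particular, each ball of a given radius meets boundedly many triangles.

Fix $\eta_1>0$ with $u<1-\eta_1$ on $K$. We take the triangles so small that their diameters are less than $1$, and that on each of them $f$ oscillates by less than $\varepsilon$ and $u$ by less than $\min\{\eta/4,\eta_1\}$.

Call a closed triangle {\em inner} if it lies in $K_1$, and {\em outer} otherwise. Let $P$ be the union of the inner triangles. Then
\begin{equation}\label{P}
\{u<1-\eta_1\}\cap(\Di\times\N)\subset P\subset K_1.
\end{equation}
An edge is {\em inner} if it is a side of an inner triangle, and {\em free} otherwise.

On $P$, define $f_*$ to be equal to $f_0$ at the vertices and affine in the barycentric coordinates of each triangle. Then $|f_*-f|\le2\varepsilon$ on $P$, and so $f_*(P)\subset Y$.

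Call an inner edge {\em active} if it is a side of an outer triangle and $f_*$ is not constant on it. Every active edge meets $T$. An outer triangle is {\em active} if it has an active side.

\medskip
\noindent{\bf 3.4.} A {\em flow} is an integer-valued function $m$ on oriented edges that changes sign under reversal of orientation. We regard $m(e)$ as the amount crossing $e$ from left to right. The outflow from a triangle $\sigma$ is $\dv m(\sigma):=\sum m(e)$, the sum being taken over its positively oriented sides.

\begin{Lm}\label{flow}
There is a bounded flow $m$ which vanishes on all inner edges and on all edges outside a sparse set, such that $\dv m\ge0$ on every triangle and $\dv m\ge3$ on every active triangle.
\end{Lm}
\begin{proof}
An active triangle $\sigma$ has an interior point $p\in T^{(1)}$ with $u(p)>1$. Take the path of Lemma \ref{escape}, avoiding the vertices. It meets only free edges. It therefore yields a chain of distinct triangles, within distance $2$ of $p$, in which consecutive triangles share a free edge. The chain leads from $\sigma$ to a triangle on which $u>1+\eta/4$. We call the latter triangle {\em terminal}.

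Let $m_1$ be the sum, over all active $\sigma$, of the unit flows along these chains. It is bounded, is supported in $T^{(3)}$, and vanishes on inner edges. Let $n_0$ bound the number of chains that end at one triangle. Then
\begin{equation}\label{m1}
\dv m_1\ge\mathbf 1_{\rm active}-n_0\mathbf 1_{\rm terminal}.
\end{equation}

The barycentres of the terminal triangles form a separated sparse set. Let $B\in\A$ be its Blaschke product. By (S3), $|B|$ is bounded away from zero outside the interiors of the terminal triangles. In particular, this holds on $\{u<1+\eta/4\}\cap(\Di\times\N)$, so by density $B$ has no zeros on $K_1$. Theorem A provides an invertible $h\in\A$ such that $\Psi:=B/h$ satisfies $|\Psi-1|<1/2$ on $K_1$. Also, there is $\eta_2\in(0,1)$ such that $|\Psi|\ge\eta_2$ on all edges.

By Lemma \ref{bish}\,(a) there is $\Psi_0$, locally constant off a closed sparse set $T'$, with $|\Psi_0-\Psi|<\eta_2/4$. At each vertex $x$ choose the value
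\[
\alpha(x):=\Arg\Psi_0(x)+\Arg\bigl(\Psi(x)/\Psi_0(x)\bigr)
\]
of $\arg\Psi(x)$, where $\Arg$ is the principal value. For an edge $e$ from $x$ to $x'$ put
\[
m_2(e):=\frac1{2\pi}\Bigl(\int_ed\arg\Psi-\alpha(x')+\alpha(x)\Bigr)\in\mathbb Z.
\]
This flow is bounded, because $\Psi$ is Lipschitz and $|\Psi|\ge\eta_2$ on edges. If $e$ misses $T'$, then $\Psi_0$ is constant and $|\Psi/\Psi_0-1|<1$ on $e$, so $m_2(e)=0$. If $e$ is inner, then $\Psi$ and $\Psi_0$ have positive real parts on $e$. Hence $\alpha=\Arg\Psi$ at both ends, and again $m_2(e)=0$.

By the argument principle, $\dv m_2=\mathbf 1_{\rm terminal}$. In view of \eqref{m1}, the flow $m:=3(m_1+n_0m_2)$ has the required properties.
\end{proof}

\noindent{\bf 3.5.} For each value $y$ of $f_0$ fix a path $\gamma_y$ in $Y$ from $y_0$ to $y$. For an inner edge $e$ from $x$ to $x'$ set
\begin{equation}\label{label}
\lambda(e):=\bigl[\gamma_{f_0(x)}\cdot f_*|_e\cdot\gamma_{f_0(x')}^{-1}\bigr]\in\pi_1(Y,y_0).
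\end{equation}
This element is trivial when $f_*$ is constant on $e$.

\begin{Lm}\label{cocycle}
The function $\lambda$ extends to all oriented edges so that
\begin{itemize}
\item[(i)] reversing $e$ inverts $\lambda(e)$;
\item[(ii)] $\lambda$ has finite range, and $\lambda(e)=1$ for each free edge with $m(e)=0$;
\item[(iii)] $\lambda(e_1)\lambda(e_2)\lambda(e_3)=1$ for the consecutive positively oriented sides of every outer triangle.
\end{itemize}
\end{Lm}
\begin{proof}
Mark $|m(e)|$ interior points on each free edge $e$, and attach to each an arrow crossing $e$ in the direction of the flow. On each active edge mark one point, with its arrow directed into the outer triangle. The marked points on the boundary of an outer triangle $\sigma$ are thereby divided into {\em entries} and {\em exits}. The number of exits minus the number of entries equals $\dv m(\sigma)$ minus the number of active sides of $\sigma$. By Lemma \ref{flow} it is nonnegative.

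We match every entry of $\sigma$ with an exit as follows. As long as an entry remains, an exit remains too. Hence some entry and some exit are neighbours in the cyclic order of the remaining points. Match these two, remove them, and repeat.

Next we label the marked points. The point on an active edge $e$ receives the label $\lambda(e)$, where $e$ is oriented so that the arrow crosses it from left to right. A point on a free edge is an exit of exactly one outer triangle. Pass from it to the entry matched with it, if there is one, and continue in the same way. If this leads in finitely many steps to a point on an active edge, assign the label of that point. In all other cases assign the label $1$. Matched points then have equal labels, and unmatched exits have label $1$.

For an oriented free edge $e$, let $\lambda(e)$ be the product of the labels in their order along $e$. Here a label is taken with exponent $+1$ if its arrow crosses $e$ from left to right, and with exponent $-1$ otherwise. On inner sides of outer triangles the same rule reproduces \eqref{label}. Property (i) is clear. Property (ii) holds because $m$ is bounded and there are only finitely many labels.

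The product in (iii) is the cyclic word in which each exit of $\sigma$ contributes its label and each entry the inverse of its label. Delete the matched pairs in the order in which they were matched. Each deletion cancels two cyclically adjacent, mutually inverse letters, and so preserves the conjugacy class. Only letters equal to $1$ remain. This proves (iii).
\end{proof}

\noindent{\bf 3.6.} We now extend $f_*$ from $P$. Put $f_*:=f_0$ at all remaining vertices. Orient each free edge $e$, say from $x$ to $x'$, and map it to a path in $Y$ satisfying \eqref{label}. We use one fixed path for each of the finitely many triples $(f_0(x),f_0(x'),\lambda(e))$, and the constant path for triples $(y,y,1)$.

By Lemma \ref{cocycle}\,(iii), the boundary of each outer triangle is mapped to a contractible loop. In barycentric coordinates only finitely many loops occur. Fix a continuous filling in $Y$ for each of them, constant if the loop is constant, and use it on the corresponding triangles.

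The resulting map $f_*:\Di\times\N\to Y$ is continuous and is assembled from finitely many maps of the standard triangle. Hence it is uniformly continuous, and its range is a compact subset of $Y$. It is constant on every triangle that misses $T$ and on whose sides $m$ vanishes. The union of the other triangles is closed and sparse. By Lemma \ref{bish}\,(b), $f_*$ extends to a continuous map $\M\to Y$. Finally, $|f_*-f|\le2\varepsilon$ on $P$, and hence on $K$ by \eqref{P} and density. This proves \eqref{goal} and the theorem.\qed

\section{Proofs of Theorems \ref{ban} and \ref{oka}}

\noindent{\bf 4.1.} If $r:A_1\to A_2$ is a morphism of commutative complex unital Banach algebras with dense image, then its transpose identifies $\M(A_2)$ with a compact subset of $\M(A_1)$. We use Brudnyi's Oka principle for such morphisms.

\begin{ThB}[{\cite[Thm.\,1.4]{B2}}]
Let $\mathcal M\subset\Co^n$ be a complex submanifold which is Oka. An element of $(A_2)_{\mathcal M}$ lies in the closure of $r^n((A_1)_{\mathcal M})$ exactly when its Gelfand transform extends to a continuous map $\M(A_1)\to\mathcal M$. For surjective $r$, the set $r^n((A_1)_{\mathcal M})$ is closed in $(A_2)_{\mathcal M}$.
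\end{ThB}

\begin{proof}[Proof of Theorem \ref{ban}]
Suppose $x\in\M$ satisfies $|a(x)|\le\max_{\M(A)}|a|$ for all $a\in\A$. Then $|a(x)|\le\|r(a)\|$, so $x$ factors through $r$. Thus $\M(A)\subset\M$ is holomorphically convex. By Theorem \ref{ext}, the Gelfand transform of every element of $A_{\mathcal M}$ extends to a continuous map $\M\to\mathcal M$. Now apply Theorem B.
\end{proof}

\noindent{\bf 4.2.} For Theorem \ref{oka} we need a version of the Arens--Calder\'on lemma.

\begin{Lm}\label{AC}
Let $K\subset\M$ be holomorphically convex, let $H\in\A^N$, and let $V\subset\Co^N$ be an open set containing $H(K)$. One can append finitely many elements of $\A$ to $H$ so that the polynomial hull of the new image of $K$ projects into $V$. This remains true if more elements are appended.
\end{Lm}
\begin{proof}
Every such hull projects into a fixed closed polydisk $D\supset H(K)$. Let $\zeta\in D\setminus V$. Since $K$ is the maximal ideal space of the closure of $\A|_K$, there are $b_i\in\A$ with $|1-\sum(H_i-\zeta_i)b_i|\le1/2$ on $K$. Once the $b_i$ are appended, this polynomial inequality holds on the hull. So the projection of the hull omits a neighbourhood of $\zeta$. Finitely many of these neighbourhoods cover $D\setminus V$, and appending elements can only decrease the projection.
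\end{proof}

The next proposition replaces the embedding of the target. Its proof adapts Poletsky's method \cite{P} of constructing Stein neighbourhoods of graphs by fusing plurisubharmonic functions.

\begin{Prop}\label{factor}
Let $Y$ be a complex manifold, let $g\in\mathcal O(U,Y)$, and let $K\subset U$ be holomorphically convex. There are an open set $\Omega\subset\Co^N$, a holomorphic map $\Phi:\Omega\to Y$, an open neighbourhood $U'\subset U$ of $K$ and $G\in\mathcal O(U',\Omega)$ such that $g=\Phi\circ G$ on $U'$.
\end{Prop}
\begin{proof}
Choose finitely many tuples $a_j$ of elements of $\A$ and charts $\psi_j:Y_j\to\Co^n$ so that the sets $\{|a_j|<1/2\}$ cover $K$ and $\{|a_j|\le4\}\subset g^{-1}(Y_j)$. Put $K_j:=\{|a_j|\le3\}$, and fix a Riemannian distance $d$ on $Y$. Choose $r>0$ and $\ell\ge1$ so that the closed $r$-neighbourhood $Y_j'$ of $g(K_j)$ is a compact subset of $Y_j$ on which $\psi_j$ is $\ell$-bi-Lipschitz. Fix $M$ with
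\[
3M>\log(5\ell^2)+\max_j\max_{Y_j'}|\psi_j|^2.
\]

Let $\eta\in(0,1/2)$ be small; it will be specified below. By Lemma \ref{runge}\,(b) there are $b_j\in\A^n$ with $|b_j-\psi_j\circ g|<\eta$ on $K_j$. Apply Lemma \ref{AC} to the tuple $(a_j,b_j)_j$, and denote the enlarged tuple by $H$. We write points of its target space as $\zeta=(z,w,\dots)$, where $z=(z_j)$ and $w=(w_j)$ correspond to $(a_j)$ and $(b_j)$. We obtain a bounded open polynomial polyhedron $W\supset H(K)$ such that every $\zeta\in W$ has a {\em witness}, that is, a point $x\in K$ with
\[
|z_j-a_j(x)|<\eta,\qquad|w_j-b_j(x)|<\eta\quad\text{for all }j.
\]
Consequently $|z_i|<1$ for some $i$. If $|z_j|\le2$, then $x\in K_j$ and $|w_j-\psi_j(g(x))|<2\eta$. Hence any two witnesses $x,x'$ of $\zeta$ satisfy $d(g(x),g(x'))\le4\ell\eta$.

Let $E\subset W\times Y$ be the open set of pairs $(\zeta,y)$ such that $d(y,g(x))<r$ for some witness $x$ of $\zeta$. For such $\zeta,y,x$ and for $|z_j|\le2$, the function $e_j:=3\eta+|\psi_j(y)-w_j|$ satisfies
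\begin{equation}\label{ej}
\ell^{-1}\bigl(\eta+d(y,g(x))\bigr)\le e_j\le5\ell\bigl(\eta+d(y,g(x))\bigr).
\end{equation}
On $E$ define
\begin{align*}
\rho_1&:=M|z|^2+\max_{j:\,|z_j|\le2}\bigl(\log e_j-M|z_j|^2\bigr),\\
\rho_2&:=|\zeta|^2+M|z|^2+\max_{j:\,|z_j|\le2}\bigl(|\psi_j(y)|^2-M|z_j|^2\bigr).
\end{align*}
By \eqref{ej} and the choice of $M$, in either maximum a term with $|z_j|=2$ is strictly smaller than a term with $|z_i|<1$. So locally the maxima are taken over a fixed set of indices. It follows that $\rho_1$ is continuous and plurisubharmonic, and that $\rho_2\ge0$ is continuous and strongly plurisubharmonic. By \eqref{ej},
\[
\bigl|\rho_1-\log\bigl(\eta+d(y,g(x))\bigr)\bigr|\le C,
\]
where $C$ does not depend on $\eta$.

Put $t:=\log\eta+C+1$ and $S:=\{(\zeta,y)\in E:\rho_1<t\}$. Then $(H(x),g(x))\in S$ for all $x\in K$. If $(\zeta,y)\in S$, then every witness $x$ of $\zeta$ satisfies
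\[
d(y,g(x))\le(e^{2C+1}+4\ell)\eta.
\]
We choose $\eta$ so that the right side is less than $r/2$. A witness of $\zeta$ is also a witness of all nearby points. Hence the closure of $S$ in $W\times Y$ lies in $E$, and it is proper over $W$.

Let $\rho_0$ be a continuous plurisubharmonic exhaustion of $W$. Then $\rho_0+\rho_2+(t-\rho_1)^{-1}$ is a continuous strongly plurisubharmonic exhaustion of $S$. By Richberg's smoothing theorem and Grauert's solution of the Levi problem, $S$ is Stein.

Embed $S$ as a closed submanifold of some $\Co^N$. By the Docquier--Grauert theorem it is a holomorphic retract of an open set $\Omega\subset\Co^N$. Let $\Phi$ be the retraction followed by the projection $S\to Y$. Finally, let $G:=(H,g)$ on $U':=\{x\in U:(H(x),g(x))\in S\}$.
\end{proof}

\noindent{\bf 4.3.} We use the Oka principle in the following form.

\begin{ThC}[{\cite[Thm.\,5.4.4]{F}}]
Let $W$ be a Stein manifold, $L\subset W$ a compact $\mathcal O(W)$-convex set, $W'\subset W$ a closed complex subvariety, and $Y$ an Oka manifold. Let $F:W\to Y$ be continuous, and holomorphic near $L\cup W'$. Then $F$ is a uniform limit on $L$ of holomorphic maps $W\to Y$ that agree with $F$ on $W'$.
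\end{ThC}

\begin{proof}[Proof of Theorem \ref{oka}]
The set $K\cup Z$ is holomorphically convex. Indeed, if $x\notin K\cup Z$, choose $a\in\A$ with $a(x)=1>\max_K|a|$ and $j$ with $\varphi_j(x)\ne0$, and consider $a^N\varphi_j$ for large $N$. So we may assume that $Z\subset K$.

Embed $Y$ as a closed smooth submanifold of $\RR^q$, and let $R$ be a retraction of an open neighbourhood $\mathcal N$ of $Y$ onto $Y$. Near the compact set $g(K)$ the distance $d$ is comparable with the Euclidean one, so we work with the latter. By Theorem \ref{ext}, $g|_K$ extends to $f\in C(\M,Y)$. Fix $\theta>0$ such that the $3\theta$-neighbourhood of $f(\M)$ lies in $\mathcal N$.

Write $g=\Phi\circ G$ as in Proposition \ref{factor}. Applying Lemma \ref{runge}\,(b) to the coordinates of $G$, we find $G'\in\A^N$ with $G'(K)\subset\Omega$ and
\begin{equation}\label{first}
|\Phi\circ G'-g|\le\varepsilon|\varphi|/2,\qquad|\Phi\circ G'-g|<\theta\quad\text{on }K.
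\end{equation}
By the Stone--Weierstrass theorem there are a tuple $H=(\varphi,G',\dots)$ of elements of $\A$ and a real polynomial map $p$ with $|p\circ H-f|<\theta$ on $\M$. Write points of the target space of $H$ as $w=(w',w'',\dots)$, where $w'$ and $w''$ correspond to $\varphi$ and $G'$. Consider the open sets
\begin{gather*}
V_0:=\{w:\operatorname{dist}(p(w),f(\M))<\theta\},\\
V_1:=\{w\in V_0:w''\in\Omega,\ |\Phi(w'')-p(w)|<2\theta\},\qquad V:=V_1\cup\{w\in V_0:w'\ne0\}.
\end{gather*}
Then $H(K)\subset V_1$. Since $Z\subset K$, we also have $H(\M)\subset V$. By Lemma \ref{AC}, after enlarging $H$ we may assume that the polynomial hulls of $H(K)$ and $H(\M)$ lie in $V_1$ and $V$, respectively.

Choose an open polynomial polyhedron $W\subset V$ containing the hull of $H(\M)$, and a polynomially convex compact neighbourhood $L\subset W\cap V_1$ of $H(K)$. The subvariety $W':=W\cap\{w'=0\}$ lies in $V_1$. Let $\chi:W\to[0,1]$ be continuous, equal to $1$ near $L\cup W'$, and supported in $W\cap V_1$. The map
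\[
F(w):=R\bigl(\chi(w)\Phi(w'')+(1-\chi(w))p(w)\bigr)
\]
is defined and continuous on $W$, and equals $\Phi(w'')$ near $L\cup W'$.

Theorem C gives holomorphic maps $F_k:W\to Y$ that converge to $F$ uniformly on $L$ and agree with $F$ on $W'$. By the Cauchy estimates they converge in $C^1$ near $H(K)$. For large $k$ we therefore have
\[
|F_k(w)-F(w)|\le\varepsilon|w'|/2\quad\text{on }H(K).
\]
Indeed, for small $|w'|$ integrate along the segment from $(0,w'',\dots)\in W'$ to $w$, and for the remaining points use uniform convergence. By \eqref{first}, the map $h:=F_k\circ H$ is as required.
\end{proof}

\section{Proofs of Theorems \ref{unif} and \ref{sharp}}

\begin{proof}[{\bf 5.1.} Proof of Theorem \ref{unif}]
As in \cite{B2}, we place a sequence of counterexamples on $\Di\times\N$. Let $Q_1\subset Q_2\subset\cdots$ be compact sets whose interiors exhaust $\mathcal M$. Suppose that for each $i$ the conclusion with $Q'=Q_i$ fails for some $F_i$ and $g_i$.

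Apply Lemma \ref{lin}\,(b) to each $F_i$, and denote the resulting sets by $P_i$. The number and the norms of the resulting functions are bounded independently of $i$. After adding zero functions, they form a tuple $\psi=(\psi_1,\dots,\psi_N)\in\A^N$. Set
\[
U:=\{x\in\M:\max_j|\psi_j(x)|<1/2\},\qquad K:=\{x\in\M:\max_j|\psi_j(x)|\le1/4\}.
\]
Then $\Pi_\delta[F_i]\times\{i\}\subset K$, and the $i$-th slice of $U$ misses $\partial P_i$. On this slice let $g$ be equal to $g_i$ in $P_i$, and to a fixed point of $Q$ outside $P_i$. The map $g$ is holomorphic with values in $Q$. By Lemma \ref{runge}\,(a) it extends to an element of $\mathcal O(U,\mathcal M)$.

Theorem \ref{oka} with $\varphi=\psi$ gives $h\in\mathcal O(\M,\mathcal M)$ such that $|h-g|\le\varepsilon\delta\max_j|\psi_j|$ on $K$. Hence
\[
|h(\cdot,i)-g_i|\le\varepsilon\,v_{F_i}\quad\text{on }\Pi_\delta[F_i]\ \text{ for all }i.
\]
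But the compact set $h(\M)$ lies in $Q_i$ for large $i$. This contradicts the choice of $g_i$.
\end{proof}

\begin{proof}[{\bf 5.2.} Proof of Theorem \ref{sharp}]
For the upper bound, choose $\gamma\in(\sqrt\delta,1)$ so that
\[
\kappa':=\frac{\log(c/\gamma^2)}{\log(\gamma^2/\delta)}\le\kappa+\tau.
\]
The constants $C_j$ below depend only on $c,\delta,\gamma$. Let $p:=\lceil L\rceil\le2L$. By the maximum principle the components of $\Pi_1[F]$ are simply connected. So $g=g_1^p$ for a holomorphic $g_1$ with $e^{-1}\le|g_1|\le e$.

Theorem \ref{unif} for $\mathcal M=\Co\setminus\{0\}$, with $\gamma$ in place of $\delta$, gives a holomorphic $h_0$ on $\Di$ such that $\bigl|\log|h_0|\bigr|\le C_0$, and $|h_0/g_1-1|\le1/2$ on $\Pi_\gamma[F]$. On this set $g_1=h_0e^{G}$, where $G$ is holomorphic and $|G|\le1$. Apply Lemma \ref{lin}\,(a) to $G$ and the family $\gamma^{-1}F$. We obtain $G_k\in H^\infty$ with
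\[
\|G_k\|\le C_1(c/\gamma^2)^k,\qquad|G_k-G|\le C_1(\delta/\gamma^2)^k\quad\text{on }\Pi_\delta[F].
\]
Take the least $k$ with $pC_1(\delta/\gamma^2)^k\le\varepsilon/2$. Then $(c/\gamma^2)^k\le C_2(L/\varepsilon)^{\kappa'}$. The function $h:=(h_0e^{G_k})^p$ satisfies $|h/g-1|=|e^{p(G_k-G)}-1|\le\varepsilon$ on $\Pi_\delta[F]$, and
\[
\bigl|\log|h|\bigr|\le p(C_0+\|G_k\|)\le C_3L(L/\varepsilon)^{\kappa+\tau}\quad\text{on }\Di.
\]

For the lower bound, let $k\ge1$ be the largest integer with $L\delta^k\ge4\varepsilon$. Take $F:=\{cz\}$ and $g(z):=\exp(L(cz)^k)$. Suppose that $G=\sum a_jz^j$ is holomorphic in $\Di$ and that $h=e^G$ satisfies $|h/g-1|\le\varepsilon$ for $|z|<\delta/c$. On that disk, $G-L(cz)^k$ differs from a constant by at most $2\varepsilon$. The Cauchy estimate gives
\[
|a_k-Lc^k|\le2\varepsilon(c/\delta)^k\le Lc^k/2.
\]
Since $|a_k|\le2\sup_\Di|\operatorname{Re}G|$, we conclude that
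\[
\sup_\Di\bigl|\log|h|\bigr|\ge\frac{Lc^k}4\ge\frac L{4c}\Bigl(\frac L{4\varepsilon}\Bigr)^\kappa.\qedhere
\]
\end{proof}

\end{document}
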